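\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ex}{\mathbb E}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
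\DeclareMathOperator*{\osc}{osc}

\title[Uniqueness for the Boltzmann equation with mass exchange]{Energy Conservation and the Uniqueness Threshold for the Boltzmann Equation with Mass Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the spatially homogeneous Boltzmann equation with continuous mass exchange, for a cut-off hard potential $E^\gamma b$, $0<\gamma\le1$, and a bounded measurable exchange rate. Finite number, mass, and energy suffice for the existence of a global solution that conserves all three. We then determine when this solution is unique. If $\gamma<1$ and the rate is nondegenerate, for instance bounded below, it is unique with no further assumption on the datum, even though higher moments are not generated. For an arbitrary bounded rate, it is unique whenever
\[
 \int_1^\infty\frac{dR}{R\,\Theta(R)^{\gamma/(1+\gamma)}}=\infty,\qquad
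 \Theta(R)=\int w\min\{w^\gamma,R\}f_0\,dx,\quad w=1+m|v|^2.
\]
This condition is optimal. For one smooth compactly supported rate, every datum with masses in a fixed interval that violates it has a continuum of conservative solutions. In particular, the moment $w^{1+\gamma}\log^{-r}(1+w)$ ensures uniqueness for all bounded rates exactly when $r\le1+1/\gamma$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Cauchy theory of the classical homogeneous Boltzmann equation with cut-off hard potentials needs only the physical moments. Energy cannot decrease along a solution, and a datum of finite mass and energy has exactly one solution with constant energy \cite{MW,Lu}. Solutions with increasing energy exist as well \cite{Wen}. The uniqueness proof depends on the immediate appearance of higher moments, which comes from Povzner's inequality.

In the Boltzmann equation with mass exchange (BME), proposed for discrete masses by Degond and Liu \cite{DL}, two colliding particles share out their total mass anew while keeping their total momentum and energy. Luo and Liu \cite{LL1} developed the Cauchy theory for continuous masses, with a collision kernel $E^\gamma b$, $0<\gamma<1$, and a bounded continuous exchange rate $a$. Their main theorem \cite[Theorem~2.2]{LL1} has three levels. The physical moments give a global solution with an energy inequality. A moment of order $1+\delta$ of the particle energy $m|v|^2$ gives conservation of energy. A moment of order $1+\gamma$ gives uniqueness among solutions with the energy inequality. They also showed that this last moment is not generated, even for $a\equiv1$ \cite[Remark~7.5]{LL1}, so the classical route to uniqueness is closed. Their subsequent paper \cite{LL2} extends global existence, again with an energy inequality, to regularly varying unbounded rates. To our knowledge, no weaker conditions for energy conservation or uniqueness are known.

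Here we decide which of these additional moments are needed. Our first result is that energy conservation needs none. Every datum with finite physical moments has a conservative solution, and every solution with the energy inequality is conservative. The rate may be merely measurable, and $\gamma=1$ is allowed.

Our second result is that uniqueness needs no additional moment either, provided that $\gamma<1$ and the rate is nondegenerate. This covers every bounded rate with $\inf a>0$, and in particular the example of \cite[Remark~7.5]{LL1}. It is the analogue for the BME of the theorem of Mischler and Wennberg \cite{MW}.

Our third result is that unconditional uniqueness is false in the full class of rates of \cite{LL1}, and it identifies the exact threshold. With $w=1+m|v|^2$ and $\Theta(R)=\int w\min\{w^\gamma,R\}f_0\,dx$, uniqueness holds for every bounded rate if
\[
 \int_1^\infty\frac{dR}{R\,\Theta(R)^{\gamma/(1+\gamma)}}=\infty .
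\]
The hypothesis of \cite{LL1} is the case of bounded $\Theta$. For a fixed smooth rate and all data with masses in $[6,7]$, the condition is also necessary. Unlike those of \cite{Wen}, the additional solutions conserve energy. The closest precedent we know is Norris's example of two conservative solutions of a coagulation equation \cite{Nor}.

The threshold has a simple heuristic explanation. Suppose that two solutions differ by $y(t)$ particles, and let $\tau=\int_0^ty$. These particles disturb a fraction $\min\{1,\tau w^\gamma\}$ of the particles of energy $w$, and hence a total energy $\tau\Theta(1/\tau)$. A unit of disturbed energy spreads over about $t^{1/\gamma}$ particles in time $t$. This suggests
\[
 \tau(t)\approx\int_0^t(t-s)^{1/\gamma}\,\tau(s)\Theta(1/\tau(s))\,ds,
\]
and our condition is Gripenberg's generalized Osgood condition for this Volterra equation \cite{Gri,MO}. The proofs use two matching differential inequalities in place of the Volterra equation.

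The nondegenerate case requires a different method. A very heavy fast particle undergoes many collisions before it releases its energy, and a weighted $L^1$ estimate pays for each of them. We follow instead a tagged unit of the conserved weight $W=1+m+m|v|^2$, as is done for mass in coagulation theory \cite{DFT}. Its jump chain forgets its initial state at a geometric rate, once velocities are measured in the chordal metric at scale $W^{-1/2}$. We turn this into an oscillation estimate, in the spirit of the H\"older estimate of Bass and Levin for jump processes \cite{BL}. That estimate bounds the time derivative of the solution of the backward equation, and uniqueness follows by duality.

Section~\ref{sec:model} fixes the model and states the theorems. Section~\ref{sec:moments} proves the moment laws, and Section~\ref{sec:compact} constructs conservative solutions. Sections~\ref{sec:osgood} and~\ref{sec:nonunique} prove the sufficiency and the necessity of the Osgood condition. Section~\ref{sec:nd} treats nondegenerate rates.

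\section{Model, assumptions, and main results}\label{sec:model}

Let $d\ge1$ and $X=(0,\infty)\times\R^d$, with points $x=(m,v)$. We use the weights
\[
 e=m|v|^2,\qquad w=1+e,\qquad W=1+m+e=1+m\jb v^2,
\]
where $\jb v^2=1+|v|^2$. For a weight $q$, put $\|g\|_q=\int_Xq|g|\,dx$; thus $\|\cdot\|_1$ is the $L^1$ norm. The integrals of $g$, $mg$, and $eg$ are $M_0(g)$, $M_1(g)$, and $M_2(g)$. The values of a function $\psi$ at $x,x_1,x',x_1'$ are written $\psi,\psi_1,\psi',\psi_1'$, and $\Delta\psi=\psi'+\psi_1'-\psi-\psi_1$.

\subsection{Collision geometry}
For an incoming pair, set
\[
 S=m+m_1,\quad\theta=m/S,\quad V=\theta v+(1-\theta)v_1,\quad u=v-v_1,\quad E=S\theta(1-\theta)|u|^2.
\]
Given $\alpha\in(0,1)$ and $\omega\in\Sph$, let $R_\omega u=u-2(u\cdot\omega)\omega$. The outgoing particles are
\begin{equation}\label{eq:law}
\begin{aligned}
 m'&=\alpha S,& v'&=V+\sqrt{\theta(1-\theta)(1-\alpha)/\alpha}\,R_\omega u,\\
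 m_1'&=(1-\alpha)S,& v_1'&=V-\sqrt{\theta(1-\theta)\alpha/(1-\alpha)}\,R_\omega u.
\end{aligned}
\end{equation}
In the variable $z=\sqrt m\,v$, this reads
\begin{equation}\label{eq:rotation}
\begin{aligned}
 z'&=\sqrt\alpha\,P+\sqrt{1-\alpha}\,P_*,& P&=\sqrt\theta\,z+\sqrt{1-\theta}\,z_1,\\
 z_1'&=\sqrt{1-\alpha}\,P-\sqrt\alpha\,P_*,& P_*&=R_\omega(\sqrt{1-\theta}\,z-\sqrt\theta\,z_1).
\end{aligned}
\end{equation}
The law commutes with translations in $v$, and $\Delta I=0$ for each function
\begin{equation}\label{eq:I}
 I=c_0+c_1m+m|v-v_*|^2,\qquad c_0,c_1\ge0,\quad v_*\in\R^d.
\end{equation}
Since $E$ is the energy in the centre-of-mass frame and $|u|\le\jb v\jb{v_1}$, we have
\begin{equation}\label{eq:E}
 E\le I+I_1,\qquad (1+S)(1+E)\le WW_1.
\end{equation}

\subsection{Kernel assumptions}
The standing assumptions are the following.
\begin{enumerate}[leftmargin=3.4em]
\item[(K1)] The rate $a:(0,\infty)^2\times(0,1)\to[0,\infty)$ is Borel and bounded.
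\item[(K2)] $B=E^\gamma b(\omega\cdot u/|u|)$, where $0<\gamma\le1$ and $b\ge0$ is Borel with a finite nonzero integral over $\Sph$. After rescaling time, this integral equals $1$.
\item[(K3)] $a(m,m_1,\alpha)=a(m_1,m,\alpha)=a(m,m_1,1-\alpha)$.
\item[(IC)] $f_0\ge0$ and $0<\|f_0\|_W<\infty$.
\end{enumerate}
Apart from the trivial cases $b=0$ and $f_0=0$, they contain the setting of \cite[Theorem~2.2]{LL1}. For $g\ge0$ and $R>0$, define
\[
 \Theta_g(R)=\int_Xw\min\{w^\gamma,R\}\,g\,dx,\qquad \Theta=\Theta_{f_0}.
\]
Uniqueness will follow from either one of two further conditions.
\begin{enumerate}[leftmargin=3.4em]
\item[(ND)] $\gamma<1$, and $a(m,m_1,\alpha)\ge a_0(m_1,\alpha)$ for some Borel function $a_0>0$.
\item[(OS)] $\displaystyle\int_1^\infty R^{-1}\Theta(R)^{-\gamma/(1+\gamma)}\,dR=\infty$.
\end{enumerate}

\subsection{Weak solutions}
Write $d\mathcal K=aB\,d\omega\,d\alpha$. The collision operator is $\Q(g,g)=\Q^+(g,g)-\nu_gg$, where
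\[
 \nu_g(x)=\iint g_1\,d\mathcal K\,dx_1,\qquad
 \int_X\psi\,\Q^+(g,g)\,dx=\frac12\iiint(\psi'+\psi_1')\,gg_1\,d\mathcal K\,dx_1\,dx.
\]
The gain term is a function because $(x,x_1,\alpha)\mapsto(x',x_1',\theta)$ is a diffeomorphism for each $\omega$ \cite[Lemma~3.1]{LL1}. The substitution
\begin{equation}\label{eq:swap}
 (x,x_1,\alpha,\omega)\mapsto(x_1,x,1-\alpha,-\omega)
\end{equation}
preserves $a$, $E$, and $b$, and exchanges $x'$ with $x_1'$. For bounded $\psi$ it gives
\[
 \mathcal Q(g,g)[\psi]:=\int_X\psi\,\Q(g,g)\,dx=\frac12\iiint\Delta\psi\,gg_1\,d\mathcal K\,dx_1\,dx.
\]
Also, $E^\gamma\le(ww_1)^\gamma$ gives $\|\Q(g,g)\|_1\le C\|g\|_w^2$.

\begin{definition}
A \emph{solution} with datum $f_0$ is a nonnegative $f\in C([0,\infty);L^1(X))$ such that $\|f(t)\|_W$ is locally bounded and
\[
 f(t)=f_0+\int_0^t\Q(f(s),f(s))\,ds\quad\text{in }L^1(X),\qquad t\ge0.
\]
It is \emph{energy-dissipating} if $M_2(f(t))\le M_2(f_0)$ for all $t$, and \emph{conservative} if number, mass, momentum, and energy are constant.
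\end{definition}

These are the global $L^1$-integral weak solutions of \cite{LL1}. By Fubini's theorem, we may assume that $t\mapsto f(t,x)$ is locally absolutely continuous and satisfies the equation for almost every $x$.

\begin{theorem}[Conservative solutions and their uniqueness]\label{thm:main}
Assume \textnormal{(K1)--(K3)} and \textnormal{(IC)}.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item There is a conservative solution $f\in W^{1,\infty}(0,\infty;L^1(X))$ with datum $f_0$. Every energy-dissipating solution is conservative.
\item Under \textnormal{(ND)}, $f$ is the only energy-dissipating solution with datum $f_0$.
\item The same conclusion holds under \textnormal{(OS)}.
\end{enumerate}
\end{theorem}

\begin{theorem}[Necessity of the Osgood condition]\label{thm:sharp}
There is a nonnegative rate $a_*\in C_c^\infty((0,\infty)^2\times(0,1))$ satisfying \textnormal{(K3)} with the following property. Let $d\ge1$, let $B$ satisfy \textnormal{(K2)}, and let $f_0$ satisfy \textnormal{(IC)} and vanish for $m\notin[6,7]$. If \textnormal{(OS)} fails, then $f_0$ has a continuum of conservative solutions. For these data, uniqueness is therefore equivalent to \textnormal{(OS)}.
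\end{theorem}

\begin{corollary}[The critical moment]\label{cor:log}
Let $r\ge0$. Under \textnormal{(K2)} and \textnormal{(IC)}, the condition
\begin{equation}\label{eq:log}
 \int_X\frac{w^{1+\gamma}}{\log^r(1+w)}f_0\,dx<\infty
\end{equation}
guarantees uniqueness of the energy-dissipating solution for all rates satisfying \textnormal{(K1)} and \textnormal{(K3)} if and only if $r\le1+1/\gamma$. No energy moment of order less than $1+\gamma$ guarantees it.
\end{corollary}

\begin{remark}[Scope]
Part (ii) covers the whole range $0<\gamma<1$ of \cite{LL1}. We do not decide whether it holds at $\gamma=1$. Unbounded rates appear only in Remark~\ref{rem:unbounded}.
\end{remark}

Below, $c$ and $C$ denote positive constants. They may depend on the kernels, the datum, and a fixed time horizon, but not on approximation parameters.

\section{Moment laws and energy tails}\label{sec:moments}

\subsection{Splitting of collision invariants}
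The following inequality of Povzner type uses only the average over $\alpha$.

\begin{lemma}[Splitting]\label{lem:split}
Let $I$ be as in \eqref{eq:I}. Fix $x,x_1,\omega$ with $I+I_1>0$, and put $p=\min\{I',I_1'\}/(I+I_1)$. Then
\begin{equation}\label{eq:p}
 |\{\alpha:p<\varepsilon\}|\le C\sqrt\varepsilon
\end{equation}
with an absolute constant $C$. For $r\ge0$, $r\ne1$, the quantity
\[
 \mathcal D_r=\sgn(1-r)\bigl[(I')^r+(I_1')^r-(I+I_1)^r\bigr]
\]
is nonnegative. If $\int_0^1a\,d\alpha\ge\kappa>0$, then $\int_0^1a\mathcal D_r\,d\alpha\ge c(I+I_1)^r$, with $c=c(r,\kappa,\|a\|_\infty)$.
\end{lemma}

\begin{proof}
We may take $v_*=0$. In \eqref{eq:rotation}, write $\alpha=\sin^2\phi$ and $(|P|,|P_*|)=\sqrt{e+e_1}\,(\cos\phi_0,\sin\phi_0)$, with both angles in $[0,\pi/2]$. The triangle inequality gives
\[
 p\ge\min\{\alpha,\,1-\alpha,\,\sin^2(\phi-\phi_0),\,\cos^2(\phi+\phi_0)\},
\]
and \eqref{eq:p} follows since $|d\alpha/d\phi|\le1$. Choosing $\varepsilon$ with $C\|a\|_\infty\sqrt\varepsilon=\kappa/2$, we get $\int ap\,d\alpha\ge\varepsilon\kappa/2$. Finally, $\sgn(1-r)[p^r+(1-p)^r-1]$ is concave and nonnegative on $[0,1/2]$ and positive at $1/2$. It is therefore at least $c_rp$.
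\end{proof}

\subsection{Monotonicity of the energy}
The next lemma adapts the classical observation of \cite{MW,Lu}.

\begin{lemma}[Moment laws]\label{lem:laws}
Along every solution, number, mass, and momentum are constant, and energy is nondecreasing.
\end{lemma}

\begin{proof}
The test function $1$ gives conservation of number. For mass, use $\min\{m,L\}$. Its increment is bounded by $S$ and tends to zero as $L\to\infty$. Since $SE^\gamma\le WW_1$, dominated convergence applies.

Let $I=1+m|v-v_*|^2$. The function $\min\{\cdot,L\}$ is subadditive and nondecreasing, and it is linear on $[0,L]$. Hence
\[
 \Delta\min\{I,L\}\ge-\min\{I,I_1\}\one_{\{\max\{I,I_1\}>L/2\}}.
\]
Since $E^\gamma\le2\max\{I,I_1\}$, every $g\ge0$ with $\|g\|_W<\infty$ satisfies
\begin{equation}\label{eq:concave}
 \mathcal Q(g,g)[\min\{I,L\}]\ge-C\|g\|_I\int_{\{I>L/2\}}Ig\,dx.
\end{equation}
For $g=f(t)$, the time integral of the right side tends to zero as $L\to\infty$, by dominated convergence. Thus $M_2(f(t))-2v_*\cdot\int mvf(t)\,dx$ is nondecreasing for every $v_*$. The choice $v_*=0$ gives the claim on energy. Letting $|v_*|\to\infty$ in each direction shows that momentum is constant.
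\end{proof}

\begin{remark}[Some unbounded rates]\label{rem:unbounded}
If $a\le C(1+S)^{1-\gamma}$, then $aE^\gamma\le C(W+W_1)$, and \eqref{eq:concave} holds with $I=W$. The solutions constructed in \cite{LL2} therefore conserve energy whenever their rate obeys this bound.
\end{remark}

\subsection{Propagation of tails}
We use a convex test function with an affine tail, as in \cite[Proposition~7.1]{LL1}.

\begin{lemma}[Propagation of $\Theta$]\label{lem:tail}
A conservative solution satisfies $\Theta_{f(t)}(R)\le2\exp(Ct)\Theta_{f(0)}(R)$ for all $R>0$, where $C$ depends only on $\|a\|_\infty\|f(0)\|_w$. The same holds if $B$ is replaced by $\min\{B,N\}$.
\end{lemma}

\begin{proof}
Let $\phi(r)=\min\{r^\gamma,R\}$ and $\Phi(r)=\int_0^r\phi$. Concavity of $\phi$ gives $\phi(2r)\le2\phi(r)$ and $r\phi(r)/2\le\Phi(r)\le r\phi(r)$. The function $Rw-\Phi(w)$ is bounded and $\|f(t)\|_w$ is constant, so $\Phi(w)$ may be used as a test function. For $w\ge w_1$,
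\[
 E^\gamma\Delta\Phi(w)\le2w\,[\Phi(w+w_1)-\Phi(w)]\le4ww_1\phi(w)\le8w_1\Phi(w).
\]
By symmetry, $\frac d{dt}\int\Phi(w)f\le C\int\Phi(w)f$, and Gronwall's inequality concludes the proof.
\end{proof}

\section{Compactness and global conservative solutions}\label{sec:compact}

We need compactness both for truncated kernels and for varying data. Steps 1 and 2 below are a shortened form of the two bootstraps of \cite[Section~4]{LL1}. Step 3 is the weak continuity argument familiar from coagulation equations \cite{Ste}.

\begin{proposition}[Compactness]\label{prop:compact}
Let $f_n$ be conservative solutions for the kernels $a\min\{B,N_n\}$, where $N_n\in[1,\infty]$ and $N_n\to\infty$. Suppose that $f_n(0)\to f_0$ in $L^1$ and $f_n(0)\le F$, with $\|F\|_W<\infty$. Then there are a subsequence and a conservative solution $f$ with datum $f_0$ such that $wf_n(t)\rightharpoonup wf(t)$ weakly in $L^1$ for every $t\ge0$.
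\end{proposition}

\begin{proof}
The maps $t\mapsto f_n(t)\in L^1$ are uniformly Lipschitz. Fix $T$ and let $t\le T$.

Step 1: tightness. By Lemma~\ref{lem:tail},
\[
 \int_{\{w^\gamma>R\}}wf_n(t)\,dx\le C\,\Theta_F(R)/R\longrightarrow0\qquad(R\to\infty).
\]
Conservation of mass controls the number of particles of large mass. For small masses, put $\ell(r,t)=\sup_n\int_{\{m<r\}}f_n(t)$. The set of $\alpha$ with $m'<r$ has length at most $\min\{1,r/S\}\le\one_{\{m_1<\sqrt r\}}+\sqrt r$, and likewise for $m_1'$. Using $E^\gamma\le w+w_1$ and symmetry, we find
\[
 \ell(r,t)\le\ell(r,0)+C\int_0^t\ell(\sqrt r,s)\,ds+C\sqrt r.
\]
Let $r\downarrow0$. Gronwall's inequality gives $\ell(0+,t)=0$, and the convergence is uniform on $[0,T]$ by equicontinuity. The sets $\{w^\gamma\le R,\ r\le m\le1/r\}$ are compact. So for each $\varepsilon>0$ there is a compact $\mathcal C\subset X$ with $\int_{X\setminus\mathcal C}wf_n(t)\le\varepsilon$ for all $n$ and $t\le T$.

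Step 2: uniform integrability. Define
\[
 \Lambda(t)=\lim_{M\to\infty}\sup_n\|(f_n(t)-M)_+\|_1=\lim_{r\downarrow0}\sup_n\sup_{|A|\le r}\int_Af_n(t)\,dx.
\]
By \eqref{eq:swap}, the gain into a set $A$ is at most
\[
 \|a\|_\infty\int w(x)f_n(x)f_n(x_1)\,b\,[\one_A(x')+\one_A(x_1')]\,d\omega\,d\alpha\,dx_1\,dx.
\]
Split $f_n(x_1)$ into $(f_n-M)_+$ and $\min\{f_n,M\}$. The first part contributes at most $C\|(f_n-M)_+\|_1$. In the second, discard the configurations with $(x,x_1)\notin\mathcal C^2$, those with $b>1/\delta$, and those with $\alpha$ within $\delta$ of $\{0,1,\theta,1-\theta\}$. For small $\delta$, they contribute at most $C\varepsilon$.

Now fix $(x,\alpha,\omega)$. Each outgoing mass determines $m_1$. For fixed $m_1$, the outgoing velocities are affine in $v_1$, with matrices
\[
 (1-\theta)\mathrm{Id}-\sqrt{\theta(1-\theta)(1-\alpha)/\alpha}\,R_\omega,\qquad
 (1-\theta)\mathrm{Id}+\sqrt{\theta(1-\theta)\alpha/(1-\alpha)}\,R_\omega .
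\]
These are invertible when $\alpha\notin\{\theta,1-\theta\}$. On the remaining configurations, $x_1\mapsto x'$ and $x_1\mapsto x_1'$ are thus injective, with Jacobians bounded below. Their contribution is at most $C(M,\mathcal C,\delta)|A|$. Integrate in time and let $|A|\to0$, $\varepsilon\to0$, and $M\to\infty$, in this order. Since $\Lambda(0)=0$, we obtain $\Lambda(t)\le C\int_0^t\Lambda$, so $\Lambda=0$.

Step 3: the limit equation. The Dunford--Pettis theorem, a diagonal extraction, and the Lipschitz bound give a subsequence with $f_n(t)\rightharpoonup f(t)$ for all $t\ge0$. Step 1 upgrades this to $wf_n(t)\rightharpoonup wf(t)$. The limit is nonnegative and Lipschitz in $L^1$, with constant energy and bounded mass.

For bounded $\psi$, the $n$th collision form equals $\iint\Phi_n(x,x_1)(wf_n)(x)(wf_n)(x_1)$, where the functions $\Phi_n$ are uniformly bounded and converge pointwise to the corresponding function for $aB$. If $g_n\rightharpoonup g$ in $L^1$ and $\phi_n\to\phi$ boundedly and pointwise, then $\int\phi_ng_n\to\int\phi g$, by Egorov's theorem. Applying this first in $x_1$ and then in $x$ shows that the collision forms converge at each time. Dominated convergence in time gives the integral equation for $f$. It is conservative by Lemma~\ref{lem:laws}.
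\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textnormal{(i)}]
For the bounded kernel $a\min\{B,n\}$, there is a global nonnegative solution in $C^1([0,\infty);L^1(W\,dx))$ with datum $f_0$ and constant $M_0,M_1,M_2$. This is \cite[Theorem~3.3]{LL1}, whose proof is a Picard iteration that uses only the measurability, boundedness, and symmetries of the kernel. Apply Proposition~\ref{prop:compact} to these solutions. The assertion on energy-dissipating solutions follows from Lemma~\ref{lem:laws}.
\end{proof}

\section{Uniqueness under the Osgood condition}\label{sec:osgood}

Let $f,g$ be conservative solutions with datum $f_0$, and fix $T>0$. For $t\le T$, put
\[
 h=f-g,\qquad y(t)=\|h(t)\|_1,\qquad U(t)=\|h(t)\|_w,\qquad\tau(t)=\int_0^ty(s)\,ds.
\]

\begin{lemma}[Energy of the difference]\label{lem:U}
If $\tau(t)>0$, then $\sup_{s\le t}U(s)\le C\tau(t)\,\Theta(1/\tau(t))$.
\end{lemma}

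\begin{proof}
Let $k=\min\{f,g\}$. Almost everywhere, $\partial_tk$ is the derivative of the smaller of $f$ and $g$. Both lie between $k$ and $k+|h|$, so
\[
 \partial_tk\ge\Q(k,k)-\nu_{|h|}k,\qquad \nu_{|h|}\le C(w^\gamma y+U).
\]
Given $R>0$, let $L=R^{1/\gamma}$ and $\psi=\min\{w,L\}$. Conservation and \eqref{eq:concave} give
\begin{align*}
 \tfrac12U(t)&=\int wf_0-\int wk(t)\le\int wf_0-\int\psi k(t)\\
 &\le\int(w-\psi)f_0+C\int_0^t\Bigl(\int_{\{w>L/2\}}wf+y\int\psi w^\gamma f+U\Bigr)ds.
\end{align*}
We have $\psi w^\gamma\le w\min\{w^\gamma,R\}$ everywhere, and $\min\{w^\gamma,R\}\ge R/2$ on $\{w>L/2\}$. Lemma~\ref{lem:tail} therefore yields
\[
 U(t)\le C\,\Theta(R)\bigl(R^{-1}+\tau(t)\bigr)+C\int_0^tU(s)\,ds.
\]
Apply Gronwall's inequality with $R$ fixed, and then choose $R=1/\tau(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textnormal{(iii)}]
By part (i), it suffices to compare conservative solutions. The function $y$ is Lipschitz, and H\"older's inequality gives
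\[
 \dot y\le\|\Q(f,f)-\Q(g,g)\|_1\le C\|h\|_{w^\gamma}\le Cy^{1-\gamma}U^\gamma
\]
almost everywhere. Multiplying by $y^\gamma$ and integrating, we get $y(t)^{1+\gamma}\le C\tau(t)\sup_{s\le t}U(s)^\gamma$. By Lemma~\ref{lem:U},
\[
 \dot\tau\le C\tau\,\Theta(1/\tau)^{\gamma/(1+\gamma)}\qquad\text{wherever }\tau>0.
\]
If $\tau(T)>0$, integration from the last zero of $\tau$ gives
\[
 \int_{1/\tau(T)}^\infty R^{-1}\Theta(R)^{-\gamma/(1+\gamma)}\,dR\le CT,
\]
contrary to (OS). Hence $f=g$ on $[0,T]$.
\end{proof}

\section{Non-uniqueness beyond the Osgood condition}\label{sec:nonunique}

\subsection{An autocatalytic exchange rate}
Let $D=[6,7]$ and $J=(1,5)\cup(8,12)$. We call masses in $D$ \emph{dormant} and masses in $J$ \emph{active}. Choose $\eta_D,\eta_J,\eta\in C_c^\infty((0,\infty);[0,1])$ such that $\eta_D=1$ on $D$, $\eta_J=1$ on $J$, the supports of $\eta_D$ and $\eta_J$ are disjoint, and $\{\eta>0\}=J$. Define
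\[
 a_*(m,m_1,\alpha)=\bigl[\eta_D(m)\eta_J(m_1)+\eta_J(m)\eta_D(m_1)\bigr]\,\eta(\alpha S)\,\eta((1-\alpha)S).
\]
This rate is smooth, compactly supported, and satisfies (K3). Among particles with masses in $D\cup J$, every collision involves one active and one dormant particle and produces two active ones. Since $D+\overline J\subset[7,19]$ and $J+J=(2,24)$, continuity gives
\begin{equation}\label{eq:astar}
 \int_0^1a_*\,d\alpha\ge\kappa>0\qquad\text{for }m\in J,\ m_1\in D.
\end{equation}
Every dormant datum is a stationary solution. We show that, when (OS) fails, an arbitrarily small active population reaches a definite size by any given positive time.

\subsection{Growth of the active population}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\zeta$ be the indicator of $[2,3]\times\{|v|\le1\}$. For $0<\varepsilon\le1$, let $f$ be a conservative solution with datum $f_0+\varepsilon\zeta$. All constants below are independent of $\varepsilon$. The gain term vanishes for $m\notin J$. Hence $f=f^D+f^J$, where $f^J=f\one_{\{m\in J\}}$ and
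\begin{equation}\label{eq:fD}
 f^D(t,x)=f_0(x)\exp\Bigl(-\int_0^t\nu_{f(s)}(x)\,ds\Bigr).
\end{equation}
All masses lie in $[1,12]$, so $E\asymp|u|^2$ and $w\asymp\jb v^2$. In this proof, set
\[
 y=\|f^J\|_1,\qquad U=\|f^J\|_w,\qquad\tau(t)=\int_0^ty,\qquad Z(t)=\int_0^tU.
\]

Step 1: the dormant reservoir. Choose $L$ and $\delta$ so that $\{|v_1|>L\}$ and each set $\{|v_1-v|<\delta\}$ have $f_0$-measure at most $M_0(f_0)/8$. By the Lipschitz bound, there is $T_0>0$ with $\|f_0-f^D(t)\|_1\le M_0(f_0)/8$ for $t\le T_0$. If $|v_1|\le L$ and $|v_1-v|\ge\delta$, then $|v_1-v|\ge c\jb v$. Thus, for $t\le T_0$ and all $v,v_*$,
\begin{equation}\label{eq:reservoir}
\begin{aligned}
 \int|v-v_1|^{2\gamma}f^D(t,x_1)\,dx_1&\ge c\jb v^{2\gamma},\\
 \int|v-v_1|^{2\gamma}|v_*-v_1|^{2\gamma}f^D(t,x_1)\,dx_1&\ge c\jb v^{2\gamma}\jb{v_*}^{2\gamma}.
\end{aligned}
\end{equation}

Step 2: concave moments of the active part. Let $I$ be as in \eqref{eq:I} and $0\le r\le1$. The test function $\one_J(m)\min\{I^r,R\}$ has a nonnegative increment in every collision that occurs, by subadditivity and monotonicity. Fatou's lemma as $R\to\infty$ gives
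\begin{equation}\label{eq:active}
 \int I^rf^J(t)\ge\varepsilon\int I^r\zeta+\int_0^t\!\iiint\bigl[(I')^r+(I_1')^r-I^r\bigr]f^J(x)f^D(x_1)\,d\mathcal K\,dx_1\,dx\,ds.
\end{equation}
For $r<1$, Lemma~\ref{lem:split} and \eqref{eq:astar} show that the $d\mathcal K$-integral of the bracket is at least $c|u|^{2\gamma}(I+I_1)^r$. For $r=1$, the bracket equals $I_1$.

Take first $I=w$ and $r=1-\gamma$. H\"older's inequality and \eqref{eq:reservoir} give, for $t\le T_0$,
\begin{equation}\label{eq:cascade}
 y^\gamma U^{1-\gamma}\ge\int w^{1-\gamma}f^J\ge cZ.
\end{equation}
Next take $I=m|v-v_*|^2$ and $r=\gamma$, and keep the lower bound $c|u|^{2\gamma}I_1^\gamma$. The second line of \eqref{eq:reservoir} gives
\begin{equation}\label{eq:spread}
 \int|v-v_*|^{2\gamma}f^J(t)\ge c\jb{v_*}^{2\gamma}\Bigl(\varepsilon+\int_0^t\|f^J\|_{w^\gamma}\,ds\Bigr)\ge c\jb{v_*}^{2\gamma}y(t).
\end{equation}
The last inequality holds because $y(0)=\varepsilon\|\zeta\|_1$ and $0\le\dot y\le C\|f^J\|_{w^\gamma}$.

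Step 3: release of the dormant energy. By \eqref{eq:astar} and \eqref{eq:spread}, $\nu_f\ge cw^\gamma y$ at dormant points. Conservation of $\|f\|_w$ and \eqref{eq:fD} now imply
\begin{equation}\label{eq:release}
 U\ge\int w\bigl(1-\exp(-cw^\gamma\tau)\bigr)f_0\,dx\ge c\tau\,\Theta(1/\tau).
\end{equation}

Step 4: the reverse Osgood inequality. Put $\Sigma=\sqrt{Z\tau}$, so that $0<\tau\le\Sigma\le Z$ for $t>0$. The weighted arithmetic--geometric mean inequality, \eqref{eq:cascade}, and \eqref{eq:release} yield
\[
 \frac{2\dot\Sigma}\Sigma=\frac UZ+\frac y\tau
 \ge\Bigl(\frac{Uy^\gamma}{Z\tau^\gamma}\Bigr)^{\frac1{1+\gamma}}
 \ge c\Bigl(\frac U\tau\Bigr)^{\frac\gamma{1+\gamma}}
 \ge c\,\Theta(1/\Sigma)^{\frac\gamma{1+\gamma}} .
\]
Since (OS) fails, $G(r)=\int_{1/r}^\infty R^{-1}\Theta(R)^{-\gamma/(1+\gamma)}dR$ is finite, continuous, and increasing, with $G(0)=0$. We have shown that $\frac d{dt}G(\Sigma)\ge c$. Hence
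\begin{equation}\label{eq:ignite}
 G(Z(t))\ge ct,\qquad0\le t\le T_0.
\end{equation}

Step 5: removal of the perturbation. Apply Proposition~\ref{prop:compact} with $\varepsilon=1/n$ and $N_n=\infty$. The limit $\bar f$ is a conservative solution with datum $f_0$. The quantities $Z(t)$ converge, so $\bar f$ satisfies \eqref{eq:ignite}. It is therefore not identically $f_0$ on any interval $[0,t]$, $t>0$. Since $\Q(f_0,f_0)=0$, the functions $t\mapsto\bar f((t-t_0)_+)$, $t_0\ge0$, are distinct conservative solutions with datum $f_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
For $R\ge2$ and $w\ge1$, we have $\min\{1,Rw^{-\gamma}\}\log^r(1+w)\le C\log^rR$. Thus \eqref{eq:log} gives $\Theta(R)\le C\log^rR$, which implies (OS) if $r\le1+1/\gamma$. If $r>1+1/\gamma$, choose $\ell\in(1/\gamma,r-1)$ and
\[
 f_0(m,v)=\one_{[6,7]}(m)\,\jb v^{-d-2-2\gamma}\log^\ell(2+|v|).
\]
This datum satisfies \eqref{eq:log} and has all energy moments of order less than $1+\gamma$. Since $\Theta(R)\asymp\log^{\ell+1}R$ for $R\ge2$, (OS) fails and Theorem~\ref{thm:sharp} applies.
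\end{proof}

\section{Uniqueness for nondegenerate mass-exchange kernels}\label{sec:nd}

Assume (ND), and let $f,g$ be conservative solutions with datum $f_0$. Dropping the gain term shows that $f(t),g(t)\ge f_0\exp(-Cw^\gamma)$ for $t\le1$. We can therefore fix a nonzero $\varphi\in L^1(X)$, compactly supported in $X$, and $\kappa>0$, such that
\[
 0\le\varphi\le f(t),g(t)\quad(t\le1),\qquad\int_0^1a_0(m_1,\alpha)\,d\alpha\ge\kappa\quad\text{wherever }\varphi(x_1)>0.
\]
A density $k$ is called a \emph{background} if $k\ge\varphi$ and $\|k\|_W\le\|f_0\|_W$. All constants in this section are uniform over backgrounds. The norm $\|\cdot\|_\infty$ on bounded Borel functions is the supremum over all points.

\subsection{The tagged particle}
For a possibly signed density $k$, define
\begin{equation}\label{eq:L}
 \cL[k]\psi(x)=\iint\Bigl[\frac{W'\psi'+W_1'\psi_1'}{W+W_1}-\psi\Bigr]k_1\,d\mathcal K\,dx_1.
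\end{equation}
For $k\ge0$, we have $\cL[k]\psi=\nu_k(\Pi\psi-\psi)$ with a Markov kernel $\Pi$. Under $\Pi$, a tag passes to one of the two outgoing particles with probability proportional to its weight $W$.

The size of the collision frequency is described by
\[
 \lambda(x)=\min\{\jb v^2,W\}^\gamma.
\]
Indeed,
\begin{equation}\label{eq:rate}
 E^\gamma\le\lambda W_1^\gamma,\qquad E^\gamma\le2\lambda(1+m_1)^\gamma+2W_1^\gamma.
\end{equation}
The first bound follows from $E\le m_1\jb v^2\jb{v_1}^2$ and \eqref{eq:E}. The second follows from $E\le2\min\{m,m_1\}|v|^2+2e_1$. Conversely, $E\ge\frac12\min\{m,m_1\}|u|^2$ gives
\begin{equation}\label{eq:ratelow}
 E^\gamma\ge c\lambda(x)\qquad\text{if }x_1\in\supp\varphi\text{ and }\lambda(x)\text{ is large}.
\end{equation}

\begin{lemma}[Drift]\label{lem:drift}
For a background $k$ and $0<|r|\le1-\gamma$,
\[
 \sgn(r)\,\cL[k]W^r\le(C_r-c_r\lambda)W^r.
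\]
\end{lemma}

\begin{proof}
For $\psi=W^r$, the bracket in \eqref{eq:L} is
\[
 \frac{(W')^{1+r}+(W_1')^{1+r}-(W+W_1)^{1+r}}{W+W_1}+\bigl[(W+W_1)^r-W^r\bigr].
\]
The first term has the sign of $-r$. For large $\lambda$, its integral has modulus at least $c\lambda W^r$, by $k\ge\varphi$, Lemma~\ref{lem:split}, and \eqref{eq:ratelow}. Bounded values of $\lambda$ are absorbed in $C_r$. For the second term, distinguishing $W_1\le W$ from $W_1>W$ gives
\begin{equation}\label{eq:up}
 E^\gamma\bigl|(1+W_1/W)^r-1\bigr|\le CW_1,
\end{equation}
so its integral has modulus at most $CW^r$.
\end{proof}

Let $\chi(v,\tilde v)=|v-\tilde v|/(\jb v\jb{\tilde v})$ be the chordal metric given by stereographic projection. It satisfies $\chi\le1$ and $|\jb v^{-1}-\jb{\tilde v}^{-1}|\le\chi(v,\tilde v)$. For $x=(m,v)$ and $y=(\tilde m,\tilde v)$, put
\[
 \rho(x,y)=\max\Bigl\{\frac{W(x)}{W(y)},\ \frac{W(y)}{W(x)},\ W(x)\chi(v,\tilde v)^2\Bigr\}.
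\]
The triangle inequality for $\chi$ gives
\begin{equation}\label{eq:triangle}
 \rho(x_0,y)\le4\rho(x_0,x)\rho(x,y).
\end{equation}
Conservation of energy in the frame moving with velocity $v$ gives $m'|v'-v|^2\le m_1|u|^2$. Consequently,
\[
 W'\chi(v,v')^2\le1+m'|v'-v|^2/\jb v^2\le W_1,
\]
and the same holds for $x_1'$. With $p=\min\{W',W_1'\}/(W+W_1)\le1/2$, both $\rho(x,x')$ and $\rho(x,x_1')$ are thus at most $W_1/p$. By \eqref{eq:p},
\begin{equation}\label{eq:jump}
 \int_0^1\bigl[\rho(x,x')^r+\rho(x,x_1')^r\bigr]d\alpha\le CW_1^r,\qquad0\le r\le\tfrac14.
\end{equation}

Set $\sigma=(1-\gamma)/4$. The preceding estimates allow us to fix $L_0$ such that, on $\cO=\{\lambda\ge L_0\}$,
\begin{equation}\label{eq:chain}
 \nu_k\asymp\lambda,\qquad\Pi W^\sigma\le(1-c)W^\sigma,\qquad\int\rho(x,y)^\sigma\,\Pi(x,dy)\le C,\qquad\Pi\ge c\,\Pi_0.
\end{equation}
Here $\Pi_0(x,\cdot)$ is the image under $(x_1,\alpha,\omega)\mapsto x'$ of the measure
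\begin{equation}\label{eq:Pi0}
 \one_{\cO}(x)\,\varphi(x_1)\,a_0(m_1,\alpha)\,b\Bigl(\frac u{|u|}\cdot\omega\Bigr)\frac{W'}{W+W_1}\,dx_1\,d\alpha\,d\omega.
\end{equation}
The kernel $\Pi_0$ does not depend on the background.

\subsection{Overlap of transition laws}
The \emph{overlap} of two finite positive measures is the total mass of their minimum.

\begin{lemma}[Uniform overlap]\label{lem:overlap}
For every $M\ge1$ there is an integer $N$ with the following property. If $\lambda(x)\ge N$ and $\rho(x,y)\le M$, then $\Pi_0^i(x,\cdot)$ and $\Pi_0^j(y,\cdot)$ have overlap at least $1/N$ for some $1\le i,j\le N$.
\end{lemma}

\begin{proof}
We use an elementary fact, of which \cite{ABP} contains more general versions. Suppose that maps $F_n$ from a manifold to $\R^{d+1}$ converge in $C^1_{\rm loc}$ to a map $F$ that is a submersion almost everywhere, and that $g_n\to g$ in $L^1$. Then the image of $g_n$ under $F_n$ converges in total variation to the image of $g$ under $F$, which is absolutely continuous. To see this, reduce by approximation and a partition of unity to a continuous $g=g_n$ supported in a small chart where $F$, completed by some of the coordinates, is a diffeomorphism. The same is then true of $F_n$ for large $n$, and the change of variables formula applies.

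We also use two properties of a unit vector $\mathbf e$. The map $\omega\mapsto R_\omega\mathbf e$ is a local diffeomorphism of $\Sph$ off $\{\omega\cdot\mathbf e=0\}$, and the function $\omega\mapsto b(\mathbf e\cdot\omega)$ depends continuously on $\mathbf e$ in $L^1(\Sph)$.

Suppose that the lemma fails. Then there are $x_n=(m_n,v_n)$ and $y_n=(\tilde m_n,\tilde v_n)$, with $\lambda(x_n)\to\infty$ and $\rho(x_n,y_n)\le M$, for which the overlap tends to zero for every fixed $i,j$. We have $W(y_n)\asymp W(x_n)\to\infty$ and
\begin{equation}\label{eq:close}
 |\jb{v_n}^{-1}-\jb{\tilde v_n}^{-1}|\le\chi(v_n,\tilde v_n)\le(M/W(x_n))^{1/2},
\end{equation}
so $\lambda(y_n)\to\infty$. We pass to subsequences freely and distinguish two cases.

Case 1: $m_n\to\infty$. Multiplying \eqref{eq:close} by $\jb{v_n}$ shows that $\jb{\tilde v_n}/\jb{v_n}\to1$. It follows that $\tilde m_n\asymp m_n$ and $|\tilde v_n-v_n|\le C|v_n|/\sqrt{m_n}$. Use the coordinates
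\[
 (\mu,\xi)=\bigl(m/m_n,\ \sqrt{m_n}\,(v-v_n)/|v_n|\bigr).
\]
We may assume that $v_n/|v_n|\to\mathbf e$ and that the coordinates of both $x_n$ and $y_n$ converge in $(0,\infty)\times\R^d$. If $(\mu,\xi)$ is either limit, then by \eqref{eq:law} the maps $(x_1,\alpha,\omega)\mapsto x'$ converge in $C^1_{\rm loc}$ to
\[
 \mu'=\alpha\mu,\qquad\xi'=\xi+\sqrt{1/\mu'-1/\mu}\;\Xi,\qquad\Xi=\sqrt{m_1}\,R_\omega\mathbf e.
\]
This map is a submersion almost everywhere. The densities \eqref{eq:Pi0} converge in $L^1$ to $\alpha a_0\varphi\,b(\mathbf e\cdot\omega)$. Hence $\Pi_0(x_n,\cdot)$ and $\Pi_0(y_n,\cdot)$ converge in total variation in these coordinates.

We claim that the two limits are not mutually singular. The positive factor $\alpha a_0$ does not affect null sets, so we omit it and normalize. Then $\mu'$ is uniform on $(0,\mu)$, and $\Xi$ is independent of $\mu'$ and has a density on $\R^d$. Given $\mu'$, we have $\sqrt{\mu'}\,\xi'=\sqrt{\mu'}\,\xi+\sqrt{1-\mu'/\mu}\;\Xi$. As $\mu'\downarrow0$, the law of this vector tends in total variation to that of $\Xi$, for both starting points. This proves the claim and gives a contradiction.

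Case 2: $m_n$ is bounded. By \eqref{eq:close}, $\tilde m_n\le W(y_n)\jb{\tilde v_n}^{-2}$ is bounded too. Use the coordinates $(m,z)$ with $z=\sqrt m\,v/\sqrt{W(x_n)}$. We may assume that $x_n$ and $y_n$ converge to points $\bar x$ and $\bar y$ of $\mathcal Z=[0,\infty)\times(\R^d\setminus\{0\})$. Along any sequence of starting points converging to some $(m,z)\in\mathcal Z$, we have $\lambda\to\infty$, and by \eqref{eq:rotation} the output maps converge in $C^1_{\rm loc}$ to
\begin{equation}\label{eq:light}
 m'=\alpha S,\qquad z'=\sqrt{\alpha\theta}\,z+\sqrt{(1-\alpha)(1-\theta)}\,R_\omega z.
\end{equation}
This is a submersion almost everywhere. Indeed, take $(m',S)$ as variables in place of $(m_1,\alpha)$. The $\omega$-derivatives of $z'$ span $(R_\omega z)^\perp$ when $\omega\cdot z\ne0$, while
\[
 \partial_Sz'\cdot R_\omega z\ge\frac{|z|^2\bigl(\sqrt{\alpha(1-\theta)}-\sqrt{\theta(1-\alpha)}\bigr)^2}{2S\sqrt{(1-\alpha)(1-\theta)}}>0\qquad\text{for }\alpha\ne\theta.
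\]
The densities \eqref{eq:Pi0} converge in $L^1$ to $\varphi a_0\,b(\omega\cdot z/|z|)\,|z'|^2/|z|^2$, whose last factor is positive almost everywhere. Thus the rescaled kernels converge in total variation, along all such sequences, to a kernel $\Pi_\infty$ on $\mathcal Z$. Its values are nonzero and absolutely continuous, and the same argument shows that they depend continuously on $(m,z)$ in total variation. By induction and dominated convergence, $\Pi_0^i(x_n,\cdot)\to\Pi_\infty^i(\bar x,\cdot)$ and $\Pi_0^j(y_n,\cdot)\to\Pi_\infty^j(\bar y,\cdot)$ in total variation, for all $i,j\ge1$.

Call $y$ accessible from $x$ if each neighbourhood of $y$ is charged by some $\Pi_\infty^i(x,\cdot)$. The points accessible from $x$ form a closed set, and the relation is transitive by continuity of $\Pi_\infty$. Take $x_1$ in the essential support of $\varphi$ and $\omega$ in that of $b(\omega\cdot z/|z|)$. Letting $\alpha\downarrow0$ in \eqref{eq:light} shows that $(0,\sqrt{1-\theta}\,R_\omega z)$ is accessible from $(m,z)$. From a point $(0,z)$ we can then change both the direction and the modulus.
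\begin{itemize}[leftmargin=2em]
\item The point $(0,R_\omega z)$ is accessible. For $d=1$, this is $(0,-z)$. For $d\ge2$, the essential support of $b$ has positive measure, so the angle between $z$ and $R_\omega z$ can be taken to be a fixed irrational multiple of $\pi$, in any plane containing $z$ and with either orientation. By iteration, every $(0,\tilde z)$ with $|\tilde z|=|z|$ is accessible.
\item For any $\alpha\in(0,1)$, passing through $(\alpha m_1,\sqrt{1-\alpha}\,R_\omega z)$ and using the same $m_1$ again leads to a point $(0,\tilde z)$ with $|\tilde z|^2=\frac{1-\alpha}{1+\alpha}|z|^2$.
\end{itemize}
Hence some point $y_*=(0,z_*)$ is accessible from both $\bar x$ and $\bar y$. Choose a neighbourhood of $y_*$ on which $\|\Pi_\infty(y,\cdot)-\Pi_\infty(y_*,\cdot)\|<\frac13\|\Pi_\infty(y_*,\cdot)\|$. No two averages of $\Pi_\infty(y,\cdot)$ over this neighbourhood are mutually singular. So $\Pi_\infty^{i+1}(\bar x,\cdot)$ and $\Pi_\infty^{j+1}(\bar y,\cdot)$ have positive overlap for some $i,j$, again a contradiction.
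\end{proof}

\subsection{The oscillation estimate}
To work with bounded generators, we slow the tagged particle down. For $n\ge1$, put
\[
 \lambda_n=\min\{\lambda,n\},\qquad\cL_n[k]=\frac{\lambda_n}\lambda\,\cL[k].
\]
By \eqref{eq:rate}, $\cL_n[k]$ has norm at most $Cn\|k\|_{W^\gamma}$ on bounded Borel functions.

\begin{proposition}[Oscillation estimate]\label{prop:osc}
There are $\delta\in(0,\sigma/2)$ and $C$ with the following property. Let $k$ be a background, $n\ge1$, and $\Psi$ a Borel function with $|\Psi|\le1$ and $|\cL_n[k]\Psi|\le1$. Then, for all $x_0,x\in X$,
\[
 |\Psi(x)-\Psi(x_0)|\le C\bigl(\lambda_n(x_0)^{-1}+W(x_0)^{-\delta}\bigr)\rho(x_0,x)^{2\delta}.
\]
\end{proposition}

\begin{proof}
Write $W_0=W(x_0)$, $\rho=\rho(x_0,\cdot)$, and $\cB_R=\{\rho\le R\}$ for $R\ge1$. Since $\lambda^{-1}=\max\{\jb v^{-1},W^{-1/2}\}^{2\gamma}$, we have
\begin{equation}\label{eq:ball}
 \lambda^{-1}\le C\bigl(\lambda(x_0)^{-1}+(R/W_0)^\gamma\bigr)\qquad\text{on }\cB_R,
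\end{equation}
and the same holds with $\lambda_n$ on both sides. We shall choose constants $M$, $N$, $A$, and then a small $\eta\in(0,1)$. The claim is trivial if $\lambda(x_0)<1/\eta$, so assume the contrary. In Steps 1 and 2 we take $1\le R\le\eta W_0$. By \eqref{eq:ball}, the choice of $\eta$ ensures that $\lambda\ge\max\{L_0,N\}$ on $\cB_{AR}$. Let $(Y_j)$ be the Markov chain with kernel $\Pi$, let $\tau_R$ be its exit time from $\cB_R$, and put $\Gamma_j=\rho(Y_j,Y_{j+1})$.

Step 1: exit estimates. For $\ell>0$, the function $F=\min\{1,(W/(2\ell))^\sigma\}$ satisfies $\Pi F\le F-c\one_{\{\ell\le W<2\ell\}}$ on $\cO$, by \eqref{eq:chain}. Therefore the expected number of visits to any dyadic shell $\{\ell\le W<2\ell\}$ before leaving $\cO$ is at most $C$. For $j<\tau_R$,
\[
 \rho(Y_{j+1})\le2R+2\Gamma_j\Bigl(\frac{W(Y_j)}{W_0}+\frac{W_0}{W(Y_j)}\Bigr),\qquad\Ex[\Gamma_j^\sigma\mid Y_0,\dots,Y_j]\le C.
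\]
Summing over the shells between $W_0/R$ and $W_0R$ gives, for $Y_0\in\cB_R$,
\begin{equation}\label{eq:exit}
 \Ex\,\tau_R\le C\log(2R),\qquad\Ex\,\rho(Y_{\tau_R})^\sigma\le CR^\sigma.
\end{equation}
The same bounds hold for every radius up to $AR$.

Step 2: overlap of the exit laws. Let $Y_0\in\cB_R$, and let $\tau$ be the minimum of $\tau_{MR}$ and the first time at which $W<W_0/R$. Summation over shells gives
\[
 \Ex\sum_{j<\tau}\bigl(W_0\Gamma_j/W(Y_j)\bigr)^\sigma\le CR^\sigma,
\]
with $C$ independent of $M$. Since $\sigma\le1/2$, Markov's inequality shows that, with probability at least $3/4$,
\[
 \sum_{j<\tau}\bigl(W_0\Gamma_j/W(Y_j)\bigr)^{1/2}\le C\sqrt R.
\]
This sum bounds $(W_0/W(Y_\tau))^{1/2}$. It also bounds $\sqrt{W_0}$ times the chordal distance between the velocities of $Y_0$ and $Y_\tau$. Moreover, $W(Y_{j\wedge\tau})^\sigma$ is a supermartingale, so $W(Y_\tau)>MRW_0$ has probability at most $M^{-\sigma}$. For a sufficiently large fixed $M$, we conclude that $Y_\tau\in\cB_{MR}$ with probability at least $1/2$. On this event, the chain enters
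\[
 \mathcal C=\cB_{MR}\cap\{W<W_0/R\}
\]
before leaving $\cB_{MR}$.

Any $x,y\in\mathcal C$ satisfy $\rho(x,y)\le4M$. Let $N$ be given by Lemma~\ref{lem:overlap} for $4M$. Since $\Pi\ge c\,\Pi_0$, there is a constant $p_0>0$ such that $\Pi^i(x,\cdot)$ and $\Pi^j(y,\cdot)$ have overlap at least $4p_0$ for some $i,j\le N$. By \eqref{eq:triangle} and \eqref{eq:chain}, we can choose $A\ge M$ so that $\mathbb P(\tau_{AR}\le N)\le p_0$ for every starting point in $\cB_{MR}$.

Let $H(x,\cdot)$ be the law of $Y_{\tau_{AR}}$ when $Y_0=x$. The Markov property at times $i$ and $j$ shows that $H(x,\cdot)$ and $H(y,\cdot)$ have overlap at least $2p_0$ for $x,y\in\mathcal C$. Equivalently, $HF(x)-HF(y)\le1-2p_0$ whenever $0\le F\le1$. For $x\in\cB_R$, the strong Markov property shows that $H(x,\cdot)$ dominates one half of an average of such laws. Hence, for all $x,y\in\cB_R$, the overlap of $H(x,\cdot)$ and $H(y,\cdot)$ is at least $p_0$.

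Step 3: decay of the oscillation. Set $\mathcal N=\sup_{R\ge1}R^{-2\delta}\osc_{\cB_R}\Psi\le2$. Let $R\le\eta W_0$ and $x,y\in\cB_R$. On $\cO$ we have $|\Pi\Psi-\Psi|\le C/\lambda_n$. Optional stopping, \eqref{eq:ball}, and \eqref{eq:exit} give
\[
 |\Psi(x)-H\Psi(x)|\le C\log(2R)\bigl(\lambda_n(x_0)^{-1}+(R/W_0)^\gamma\bigr),
\]
and likewise for $y$. By Step 2, there are random points $Y,\widetilde Y$ with laws $H(x,\cdot)$, $H(y,\cdot)$ and $\mathbb P(Y\ne\widetilde Y)\le1-p_0$. H\"older's inequality and \eqref{eq:exit} yield
\[
 |H\Psi(x)-H\Psi(y)|\le\mathcal N\,\Ex\bigl[\one_{\{Y\ne\widetilde Y\}}\max\{\rho(Y),\rho(\widetilde Y)\}^{2\delta}\bigr]
 \le\mathcal N(1-p_0)^{1-2\delta/\sigma}C^{2\delta/\sigma}R^{2\delta}.
\]
Fix $0<\delta<\min\{\gamma,\sigma/2\}$ so small that the right side is at most $(1-p_0/2)\mathcal NR^{2\delta}$. Using $\log(2R)\le CR^\delta$ and $(R/W_0)^\gamma\le(R/W_0)^\delta$, we obtain
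\[
 R^{-2\delta}\osc_{\cB_R}\Psi\le(1-p_0/2)\mathcal N+C\bigl(\lambda_n(x_0)^{-1}+W_0^{-\delta}\bigr).
\]
This also holds for $R>\eta W_0$, where the left side is at most $2(\eta W_0)^{-2\delta}$. Take the supremum over $R$ and absorb the term in $\mathcal N$.
\end{proof}

Define
\[
 \beta=\gamma+2\delta,\qquad q=(1+m)^\gamma W^{2\delta},
\]
and note that $\beta\le1-\delta$. Insert Proposition~\ref{prop:osc} into \eqref{eq:L}, and integrate in $\alpha$ by \eqref{eq:jump}. Use the first bound in \eqref{eq:rate} for the term $\lambda_n^{-1}$ and the second for the term $W^{-\delta}$. For every background $k$, signed density $h$, and bounded Borel $\Psi$, this gives
\begin{equation}\label{eq:key}
 |\cL_n[h]\Psi|\le C\bigl(\|\Psi\|_\infty+\|\cL_n[k]\Psi\|_\infty\bigr)\bigl(\|h\|_{W^\beta}+\lambda_nW^{-\delta}\|h\|_q\bigr).
\end{equation}

\subsection{Duality and uniqueness}
By interpolation, $f$ is continuous with values in $L^1(W^\beta dx)$. The bounded operators $\cL_n[f(t)]$ are therefore norm continuous in $t$. They generate Markov operators $\mathsf P^n_{s,t}$, $0\le s\le t\le1$, with
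\[
 \partial_t\mathsf P^n_{s,t}=\mathsf P^n_{s,t}\cL_n[f(t)],\qquad\partial_s\mathsf P^n_{s,t}=-\cL_n[f(s)]\mathsf P^n_{s,t}.
\]
Let $\mu^n_t=(Wf_0\,dx)\mathsf P^n_{0,t}$, and define $\tilde\mu^n_t$ in the same way from $g$.

\begin{lemma}[Approximation by the tagged particle]\label{lem:tag}
There is a function $\varepsilon(T)\ge T$, bounded on $(0,1]$, independent of $n$, and tending to zero with $T$, such that
\begin{equation}\label{eq:occupation}
 \int_s^T\mathsf P^n_{s,t}(\lambda_nW^{-\delta})\,dt\le\varepsilon(T),\qquad0\le s\le T\le1.
\end{equation}
For each $t\le1$, $\mu^n_t\to Wf(t)\,dx$ in total variation. Moreover,
\begin{equation}\label{eq:time}
 \int_0^T\|\partial_tf\|_{W^\beta}\,dt\le C\varepsilon(T),\qquad\|\partial_tf\|_q\le C.
\end{equation}
The same statements hold for $g$, and $h=g-f$ satisfies
\begin{equation}\label{eq:hq}
 \|h(t)\|_q\le C\int_0^t\|h(s)\|_{W^\beta}\,ds.
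\end{equation}
\end{lemma}

\begin{proof}
Step 1: the occupation bound. Lemma~\ref{lem:drift} gives $\cL_n[f]W^{-\delta/2}\ge c\lambda_nW^{-\delta/2}-C$. Since $0<W^{-\delta/2}\le1$, it follows that $\int_s^T\mathsf P^n_{s,t}(\lambda_nW^{-\delta/2})\,dt\le C$. For $R\ge1$, we have $\lambda_nW^{-\delta}\le R^{-\delta/2}\lambda_nW^{-\delta/2}+R^\gamma$. This proves \eqref{eq:occupation} with $\varepsilon(T)=\inf_{R\ge1}(CR^{-\delta/2}+TR^\gamma)$.

Step 2: convergence. Fix $R>1$ and $n\ge R^\gamma$, so that $\cL_n=\cL$ on $\Omega=\{W\le R\}$. For bounded $\psi$ vanishing outside $\Omega$, the symmetry \eqref{eq:swap} gives
\[
 \frac d{dt}\int\psi\,Wf=\mathcal Q(f,f)[W\psi]=\int(\cL[f]\psi)\,Wf,
\]
with absolutely convergent integrals. The measures $\mu^n_t$ satisfy the same identity. Let $\pi^R_t$ be the evolution of $\one_\Omega Wf_0\,dx$ under $\cL[f]$, with killing upon leaving $\Omega$. The jump rate is bounded on $\Omega$. The restrictions of $Wf\,dx$ and $\mu^n$ to $\Omega$ both solve the equation of $\pi^R$ with an additional nonnegative source, namely the jumps from $X\setminus\Omega$. By Duhamel's formula, both dominate $\pi^R_t$. Since $f$ is conservative, both measures have total mass $\|f_0\|_W$ on $X$. Hence
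\[
 \|\mu^n_t-Wf(t)\,dx\|\le2\bigl(\|f_0\|_W-\pi^R_t(\Omega)\bigr).
\]
Let $\psi_R=\log_+(R/W)$. In one jump, $\psi_R$ decreases by at most $\log(1+W_1/W)$. Thus \eqref{eq:up} with $r=1-\gamma$ gives $\cL[f]\psi_R\ge-C$, uniformly in $R$. Consequently,
\[
 \pi^R_t(\Omega)\log R\ge\int\psi_R\,d\pi^R_t\ge\int\psi_RWf_0\,dx-C.
\]
Dividing by $\log R$ shows that $\pi^R_t(\Omega)\to\|f_0\|_W$ as $R\to\infty$, which proves the convergence.

Step 3: time regularity. By symmetry, \eqref{eq:rate}, and $\beta\le1-\delta$,
\[
 \|\Q(f,f)\|_{W^\beta}\le C\iint E^\gamma W^\beta ff_1\le C\int\lambda W^{-\delta}\,Wf.
\]
Steps 1 and 2 bound $\int_0^T\!\int\lambda_jW^{-\delta}Wf$ by $C\varepsilon(T)$ for each fixed $j$, since $\lambda_j\le\lambda_n$ for $n\ge j$. Monotone convergence gives the first estimate in \eqref{eq:time}. Finally, \eqref{eq:E} implies
\[
 E^\gamma(q+q_1+q'+q_1')\le4E^\gamma(1+S)^\gamma(W+W_1)^{2\delta}\le C(WW_1)^\beta.
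\]
This gives the second estimate in \eqref{eq:time}, as well as \eqref{eq:hq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textnormal{(ii)}]
By part (i), it suffices to show that the conservative solutions $f$ and $g$ coincide. Let $T\le1$, and let $\phi(t,x)$ be a step function of $t$, Borel in $x$, with $|\phi|\le W^{\beta-1}$. Put
\[
 \Psi(s)=\int_s^T\mathsf P^n_{s,t}\phi(t)\,dt,\qquad Z(s)=\cL_n[f(s)]\Psi(s),\qquad\mathcal M=T+\sup_{s\le T}\|Z(s)\|_\infty.
\]
Then $|\Psi|\le T$ and $\partial_s\Psi=-Z-\phi$. The number $\mathcal M$ is finite because $\cL_n$ is bounded.

Step 1: a bound for $\mathcal M$ uniform in $n$. By \eqref{eq:time}, $s\mapsto\cL_n[f(s)]$ is absolutely continuous in operator norm, with derivative $\cL_n[\partial_sf]$. Thus
\[
 \partial_sZ+\cL_n[f]Z=\cL_n[\partial_sf]\Psi-\cL_n[f]\phi,\qquad Z(T)=0,
\]
and therefore
\[
 Z(s)=\int_s^T\mathsf P^n_{s,t}\bigl(\cL_n[f]\phi-\cL_n[\partial_tf]\Psi\bigr)(t)\,dt.
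\]
For $\psi=\phi$, the bracket in \eqref{eq:L} has modulus at most $3W^{\beta-1}$. Hence $|\cL_n[f]\phi|\le C\lambda_nW^{-\delta}$. Estimate \eqref{eq:key} with $k=f(t)$, together with \eqref{eq:time}, gives
\[
 |\cL_n[\partial_tf]\Psi|\le C\mathcal M\bigl(\|\partial_tf\|_{W^\beta}+\lambda_nW^{-\delta}\bigr).
\]
By \eqref{eq:occupation} and \eqref{eq:time}, $\mathcal M\le C\varepsilon(T)(1+\mathcal M)$. For small $T$, we conclude that $\mathcal M\le C\varepsilon(T)$, uniformly in $n$ and $\phi$.

Step 2: duality. Differentiate $\int\Psi(t)\,d\tilde\mu^n_t$ and integrate over $[0,T]$. Since $\Psi(T)=0$ and $\int\Psi(0)Wf_0\,dx=\int_0^T\!\int\phi\,d\mu^n_t\,dt$, we obtain
\[
 \int_0^T\!\!\int\phi\,d(\tilde\mu^n_t-\mu^n_t)\,dt=\int_0^T\!\!\int\cL_n[h(t)]\Psi(t)\,d\tilde\mu^n_t\,dt.
\]
By \eqref{eq:key}, the bound \eqref{eq:occupation} for $g$, and \eqref{eq:hq}, the right side is at most
\[
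 C\mathcal M\Bigl(\int_0^T\|h\|_{W^\beta}\,dt+\sup_{t\le T}\|h(t)\|_q\Bigr)\le C\varepsilon(T)\int_0^T\|h\|_{W^\beta}\,dt.
\]
As $n\to\infty$, the left side tends to $\int_0^T\!\int\phi\,Wh$. Since $h$ is continuous in $L^1(W^\beta dx)$, taking the supremum over $\phi$ gives
\[
 \int_0^T\|h\|_{W^\beta}\,dt\le C\varepsilon(T)\int_0^T\|h\|_{W^\beta}\,dt.
\]
So $f=g$ on $[0,T]$ for some $T>0$.

Step 3: continuation. Suppose that $t_*=\sup\{t:f=g\text{ on }[0,t]\}$ is finite. By continuity $f(t_*)=g(t_*)$, and this density satisfies (IC). Taking it as the initial datum, we find that $f=g$ on an interval beyond $t_*$, a contradiction.
\end{proof}

\end{document}
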